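\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newcommand{\BA}{\mathbb{A}}
\newcommand{\BC}{\mathbb{C}}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\HH}{\mathbb{H}^2_{\mathbb{C}}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\sP}{\mathscr{P}}
\newcommand{\sT}{\mathscr{T}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
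\DeclareMathOperator{\Nm}{N}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\vol}{vol}
\newcommand{\vertiii}[1]{{\vert\kern-0.25ex\vert\kern-0.25ex\vert #1
  \vert\kern-0.25ex\vert\kern-0.25ex\vert}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\title[The Kakeya-Nikodym bound on $\mathrm{U}(2,1)$]{An elementary proof of the
Kakeya-Nikodym bound for Maass forms on $\mathrm{U}(2,1)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hou proved that a Hecke-Maass form with spectral parameter $\lambda$ on a compact arithmetic complex hyperbolic surface has Kakeya-Nikodym norm $O(\lambda^{-1/28+\epsilon})$. We give a short proof that uses no pretrace formula, Fourier transform or oscillatory integral. It applies to tubes of every radius, and replaces $\lambda^\epsilon$ by $\sqrt{\log\lambda}$.
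\end{abstract}

\maketitle

\section{Introduction}

Let $\psi$ be an $L^2$-normalized Laplace eigenfunction of frequency $\lambda$ on a compact Riemannian manifold of dimension $n$. Up to the critical exponent $p_c=2(n+1)/(n-1)$, Sogge's estimate \cite{Sogge88} reads
\begin{equation}\label{eq:Sogge}
 \|\psi\|_p\ll\lambda^{\frac{n-1}{2}(\frac12-\frac1p)},\qquad 2\le p\le p_c.
\end{equation}
The obstruction to improving it is concentration along geodesics. Write $\Pi$ for the set of geodesic segments of length one, and $\sT_\delta(\ell)$ for the closed $\delta$-neighborhood of $\ell\in\Pi$. The Kakeya-Nikodym norm, which originates in \cite{Sogge11}, is
\[
 \vertiii{\psi}_{KN}=\sup_{\ell\in\Pi}\|\psi\|_{L^2(\sT_{\lambda^{-1/2}}(\ell))}\le 1.
\]
By a theorem of Blair and Sogge \cite{BS17}, the right side of \eqref{eq:Sogge} may be multiplied by $\vertiii{\psi}_{KN}^{p_c/p-1}$ when $2(n+2)/n<p<p_c$; see \cite{GWX,LX} for larger ranges. After interpolation, a power saving for $\vertiii{\psi}_{KN}$ thus gives one in \eqref{eq:Sogge} for all $2<p<p_c$.

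Nonpositive curvature yields a logarithmic saving \cite{BS18}. For Hecke-Maass forms, the amplification method of Iwaniec and Sarnak \cite{IS} yields a power. This was shown for hyperbolic surfaces by Marshall \cite{Mar16} (see \cite{HH} for a microlocal version), and for hyperbolic $3$-manifolds by Hou \cite{Hou24}. We give a new proof of Hou's theorem on complex hyperbolic surfaces. The setting is that of \cite{Hou25} and is recalled in \S\ref{sec:notation}.

\begin{theorem}[{\cite[Theorem 1.1]{Hou25}}]\label{thm:main}
On a compact arithmetic congruence complex hyperbolic surface $X$, every $L^2$-normalized Hecke-Maass form $\psi$ with spectral parameter $\lambda>0$ satisfies
\[
 \vertiii{\psi}_{KN}\ll_{X,\epsilon}\lambda^{-1/28+\epsilon}\qquad\text{for all }\epsilon>0.
\]
\end{theorem}

Our argument needs no relation between $\lambda$ and the radius of the tube, and proves the following.

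\begin{theorem}\label{thm:tube}
Let $X$ and $\psi$ be as above, with $\lambda\ge1$. For all $\ell\in\Pi$ and $0<\delta\le1/2$,
\[
 \int_{\sT_\delta(\ell)}|\psi|^2\ll_X\delta^{1/7}\log(1/\delta).
\]
\end{theorem}

Taking $\delta=\lambda^{-1/2}$ gives $\vertiii{\psi}_{KN}\ll\lambda^{-1/28}\sqrt{\log\lambda}$ for $\lambda\ge4$. As $X$ has only finitely many spectral parameters below $4$, this implies Theorem \ref{thm:main}.

\subsection{Outline of the paper}
The proof in \cite{Hou25} decomposes $\psi$ by its frequency along the tube and inserts the pieces into an amplified pretrace formula. Most of its length, \cite[\S\S4--6]{Hou25}, is spent on the resulting oscillatory integrals. We instead apply the amplifier to $\psi$ itself, cut off sharply to the tube $\sT$, and use no spectral projector. An isometry $\gamma$ then contributes only an integral over the intersection of two tubes, which we estimate in absolute value. The Laplace equation enters once, through the fact that a ball of radius $r$ carries mass $O(r)$. What remains is to count the $\gamma$ for which $\sT\cap\gamma\sT$ is long. This involves larger angles between the tubes than the count in \cite{Hou25}, but the additional angles need only a packing argument.

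We fix notation in \S\ref{sec:notation}. In \S\ref{sec:amp} we prove Theorem \ref{thm:tube}, assuming the bound for balls. That bound is known for $r\ge\lambda^{-1}$ \cite[(4.1)]{Sogge16}; in \S\ref{sec:balls} we derive it from a monotone radial energy, a classical device (cf.\ \cite{Kato}). Apart from basic structure theory, we quote only the prime ideal theorem and the volume of a double coset in $\GL(3)$.

Bounding the mass of a set by means of its Hecke translates is an idea of Rudnick and Sarnak \cite{RS}, developed for tubes in $\Gamma\backslash G$ by Bourgain and Lindenstrauss \cite{BL} and by Silberman and Venkatesh \cite{SV}. Our argument may be viewed as a quantitative form of the separation into parallel and transverse translates in Shem-Tov and Silberman \cite[\S6]{SS}. The amplifier is Marshall's \cite{Mar15}, as in \cite{Hou25}. The principle that very close returns lie in a commutative algebra comes from \cite{BL,SV}, and our use of commutators and the product formula to establish it is adapted from \cite[\S3.3]{Hou25}.

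\section{Notation}\label{sec:notation}

Constants implied by $\ll$, $\asymp$ and $O(\cdot)$ depend only on the data defining $X$.

\subsection{Unitary groups}
Let $F\neq\BQ$ be a totally real field with adele ring $\BA$, and let $E/F$ be a totally imaginary quadratic extension. Let $V$ be a $3$-dimensional Hermitian space over $E$, of signature $(2,1)$ at one real place $v_0$ and definite at the others. Put $\bG=\mathrm U(V)$, with center $\bZ$. The quotient $Y=\bG(F)\backslash\bG(\BA)$ is compact.

Fix an $\cO_E$-lattice $L\subset V$, and let $R=\End_{\cO_E}(L)$. Let $K=K_\infty K_f$, where $K_\infty$ is a maximal compact subgroup at infinity and $K_f=\prod_{v<\infty}K_v$ is a compact open subgroup stabilizing $L$. Outside a finite set $S$ of places, $L_v$ is self-dual and $K_v$ is its full stabilizer. Let $\sP$ consist of the finite places $v\notin S$ that split in $E$, say as $\fq_v\bar\fq_v$. For $v\in\sP$ we identify $L_v=L_{\fq_v}\times L_{\bar\fq_v}$ with $\cO_v^3\times\cO_v^3$ in such a way that $\bG(F_v)=\GL(3,F_v)$ acts by $(g,{}^tg^{-1})$ and $K_v=\GL(3,\cO_v)$. We write $\varpi_v$ for a uniformizer, $\Nm$ for the absolute norm of a fractional ideal of $E$, and $q_v=\Nm(\fq_v)$.

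We call $x\in\End_E(V)$ \emph{bounded} if its matrix entries in a fixed basis of $V$ are $O(1)$ under every embedding $E\to\BC$. We also regard $x$ as a complex matrix via $v_0$, and $\|x\|$ denotes the Euclidean norm of that matrix.

\subsection{Complex hyperbolic plane}
Take the form at $v_0$ to be $z_1\bar w_3+z_2\bar w_2+z_3\bar w_1$. Let $G_0=\mathrm{SU}(2,1)$ and $K_0=G_0\cap\mathrm U(3)$, with Cartan decomposition $\fk\oplus\fp$. The group $\mathrm U(2,1)$ acts on $\HH=G_0/K_0$, with scalars acting trivially. Let $o$ be the base point, and put
\[
 H=\diag(\tfrac12,0,-\tfrac12)\in\fp,\qquad a(t)=\exp(tH),\qquad
 \ell_0=\{a(t)o:|t|\le\tfrac12\}.
\]
The metric is normalized so that $a(t)o$ has unit speed. The orbit $\Ad(K_0)H$ is the $3$-sphere of radius $\|H\|$ in $\fp$, and the stabilizer of $H$ is the circle $M=\{\diag(u,u^{-2},u):|u|=1\}$. Let $\fm^\perp\subset\fk$ be the $3$-dimensional orthogonal complement of its Lie algebra. The group $M'=\{k\in K_0:\Ad(k)H=\pm H\}$ contains $M$ with index two. Hence
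\[
 \Sigma=M'\{a(t):|t|\le1\}
\]
is a compact surface with two components, and $b^{-1}b'$ is diagonal whenever $b,b'$ lie in the same component.

\subsection{Hecke algebras}
We use Haar measures that give each $K_v$ volume one and induce the Riemannian measure on $\HH$. For $v\in\sP$ and integers $a_1\ge a_2\ge a_3$, let $\Phi_v(a_1,a_2,a_3)$ be the characteristic function of
\[
 K_v(a_1,a_2,a_3)=K_v\diag(\varpi_v^{a_1},\varpi_v^{a_2},\varpi_v^{a_3})K_v.
\]
By \cite[Ch.~V, (2.9)]{Mac}, we have, with absolute constants,
\begin{equation}\label{eq:volume}
 \vol K_v(a_1,a_2,a_3)\asymp q_v^{2(a_1-a_3)}.
\end{equation}
We extend these functions to $\bG(\BA_f)$ by the characteristic functions of the other factors of $K_f$. They generate a convolution algebra $\cH$, acting by $(\phi f)(y)=\int\phi(h)f(yh)\,dh$. The adjoint of $\phi$ is $\phi^*(h)=\overline{\phi(h^{-1})}$, and $\|\phi\|_p$ means the norm in $L^p(\bG(\BA_f))$.

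A double coset $\cC=\prod_{v<\infty}\cC_v$ is \emph{admissible} if $\cC_v=K_v$ except for at most two places $v\in\sP$, at each of which $\cC_v=K_v(a_1,a_2,a_3)$ with all $|a_i|\le2$. Taking products over these places, set
\[
 \fd=\prod_v\fq_v^{-a_3}\bar\fq_v^{\,a_1},\qquad
 D=\Nm(\fd)^{1/2}=\prod_vq_v^{(a_1-a_3)/2}.
\]
By \eqref{eq:volume} and the description of the action on $L_v$,
\begin{equation}\label{eq:denominator}
 \vol(\cC)\asymp D^4,\qquad\text{and}\qquad
 \gamma\in\fd^{-1}R,\quad\gamma^{-1}\in\bar\fd^{-1}R
 \quad\text{for }\gamma\in\bG(F)\cap\cC.
\end{equation}

\subsection{Maass forms}
Let $X=\bG(F)\bZ(\BA)\backslash\bG(\BA)/K$. A Hecke-Maass form with spectral parameter $\lambda$ is an eigenfunction $\psi$ of $\cH$ on $X$ with $\Delta\psi+(1+\lambda^2)\psi=0$. We take $\|\psi\|_{L^2(X)}=1$, so that $\|\psi\|_{L^2(Y)}\ll1$, and $\lambda\ge1$. Right $K_\infty$-invariant functions on $\bG(\BA)$ are written as functions of $(z,h)\in\HH\times\bG(\BA_f)$, and $\psi(z)$ means $\psi(z,1)$.

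Each of the finitely many components of $X$ is the quotient of some $\HH\times\{h\}$ by a cocompact lattice. Replacing $\psi$, $K_f$, $L$ by $\psi(\cdot\,h)$, $hK_fh^{-1}$, $hL$ and enlarging $S$, we may assume that the segment in Theorem \ref{thm:tube} lies in the component with $h=1$. It then lifts to $g_0\ell_0$, with $g_0$ in a fixed compact subset of $G_0$. It suffices to bound
\[
 m=\int_\sT|\psi(z)|^2dz,\qquad\text{where }\sT=g_0\sT_\delta(\ell_0)\subset\HH.
\]

\section{Amplification and main theorem}\label{sec:amp}

\subsection{Amplification inequality}
For $\gamma\in\bG(F)$, put
\[
 I(\gamma)=\int_{\sT\cap\gamma^{-1}\sT}|\psi(z)\psi(\gamma z)|\,dz.
\]

\begin{proposition}\label{prop:amp}
If $\cT\in\cH$ and $\cT\psi=P\psi$ with $P>0$, then
\[
 P^2m^2\ll\sum_{\gamma\in\bG(F)}|(\cT*\cT^*)(\gamma)|\,I(\gamma).
\]
\end{proposition}

\begin{proof}
Let $f(z,h)=1_\sT(z)\overline{\psi(z)}\,\cT(h)$ and $\Theta(y)=\sum_{\gamma\in\bG(F)}f(\gamma y)$. Unfolding gives
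\[
 \int_Y\Theta\psi=\int_{\bG(\BA)}f\psi=\int_\sT\overline{\psi(z)}(\cT\psi)(z)\,dz=Pm
\]
and
\[
 \int_Y|\Theta|^2=\sum_\gamma\int_{\bG(\BA)}f(\gamma y)\overline{f(y)}\,dy
 =\sum_\gamma(\cT*\cT^*)(\gamma)\int_{\sT\cap\gamma^{-1}\sT}\overline{\psi(\gamma z)}\psi(z)\,dz.
\]
Now apply the Cauchy-Schwarz inequality on $Y$.
\end{proof}

\subsection{Construction of amplifier}
Let $v\in\sP$. The value of $\Phi_v(1,0,0)*\Phi_v(1,0,0)^*$ at $g$ is the number of lattices that have index $q_v$ in both $\cO_v^3$ and $g\cO_v^3$. If these two lattices differ, the only candidate is their intersection. Therefore
\[
 \Phi_v(1,0,0)*\Phi_v(1,0,0)^*=\Phi_v(1,0,-1)+(q_v^2+q_v+1)\Phi_v(0,0,0).
\]
The eigenvalues $\alpha_v$ of $\Phi_v(1,0,0)$ and $\beta_v$ of $\Phi_v(1,0,-1)$ on $\psi$ thus satisfy $|\alpha_v|^2=\beta_v+q_v^2+q_v+1$. If $|\alpha_v|\ge q_v/2$, put $T_v=\Phi_v(1,0,0)/\alpha_v$. Otherwise $|\beta_v|\ge q_v^2/2$, and we put $T_v=\Phi_v(1,0,-1)/\beta_v$. In both cases \eqref{eq:volume} gives
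\begin{equation}\label{eq:amplifier}
 T_v\psi=\psi,\qquad\|T_v\|_\infty\ll q_v^{-1},\qquad\|T_v\|_2\ll1,\qquad\|T_v\|_1\ll q_v^2.
\end{equation}

\subsection{Estimates of Hecke returns}
Fix an admissible double coset $\cC$, with invariants $\fd$ and $D$. Let $\omega(\gamma)=\diam(\sT\cap\gamma\sT)\le2$, the empty set having diameter zero. For $\theta>0$ we shall count
\[
 \cM(\theta)=\{\gamma\in\bG(F)\cap\cC:\omega(\gamma)\ge\delta/\theta\}.
\]
If $\gamma\in\cM(\theta)$, then $\gamma$ moves $o$ a distance $O(1)$. Since $\bG$ is compact at the real places other than $v_0$, both $\gamma$ and $\gamma^{-1}$ are bounded.

The first lemma expresses the fact that two $\delta$-tubes which overlap for a length $\delta/\theta$ meet at an angle $O(\theta)$.

\begin{lemma}\label{lem:angle}
Let $\theta>0$ be sufficiently small, and let $g\in G_0$. If $\sT_\delta(\ell_0)\cap g\sT_\delta(\ell_0)$ has diameter $\omega\ge\delta/\theta$, then
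\begin{equation}\label{eq:shape}
 g=b\exp(\Ad(a(t))Z)+O(\delta)
\end{equation}
for some $b\in\Sigma$, $|t|\le1/2$ and $Z\in\fm^\perp$ with $\|Z\|\ll\theta$.
\end{lemma}

\begin{proof}
Take two points of the intersection at distance $\omega$. The first is within $\delta$ of points $a(s)o$ and $ga(t)o$, and the second is within $\delta$ of points $a(s')o$ and $ga(t')o$, where $s,t,s',t'\in[-\frac12,\frac12]$. As $a(-s)ga(t)$ moves $o$ by at most $2\delta$, it equals $k+O(\delta)$ for some $k\in K_0$. Then $ka(t'-t)o$ is within $O(\delta)$ of $a(s'-s)o$. In normal coordinates at $o$, this says that
\[
 (t'-t)\Ad(k)H=(s'-s)H+O(\delta).
\]
Both $|t'-t|$ and $|s'-s|$ are $\omega+O(\delta)$, so $\pm\Ad(k^{-1})H=H+O(\theta)$ for one choice of sign. The map $Z\mapsto\Ad(\exp(-Z))H$ from $\fm^\perp$ to the sphere $\Ad(K_0)H$ is a local diffeomorphism at $0$. It therefore takes the value $\pm\Ad(k^{-1})H$ at some $Z=O(\theta)$. This means that $k=k'\exp Z$ with $k'\in M'$, and \eqref{eq:shape} holds with $b=a(s)k'a(-t)$.
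\end{proof}

\begin{lemma}\label{lem:arith}\leavevmode
\begin{enumerate}
\item Let $\fn$ be a fractional ideal of $E$. If $x\in\fn^{-1}R$ is bounded and nonzero, then $\|x\|\gg\Nm(\fn)^{-1/2}$.
\item Suppose that the elements $x$ of a subset of $\bG(F)$ commute with each other, and that all $x^{\pm1}$ are bounded and lie in $(\fd\bar\fd)^{-1}R$. Then the subset has $O(1)$ elements.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) A nonzero entry of $x$ has absolute norm $\gg\Nm(\fn)^{-1}$. Its two conjugates above $v_0$ are $O(\|x\|)$, and the others are $O(1)$.

(2) At a definite place the elements $x$ are commuting unitary matrices, so they have a common eigenbasis. It suffices to show that the eigenvalue $\chi(x)$ on each basis vector takes $O(1)$ values. The map $\chi$ extends to a homomorphism on the $E$-subalgebra of $\End_E(V)$ that the elements generate. Its image is a field $E'$ with $[E':E]\le9$. Elements of $R$ have integral eigenvalues, so both ideals $\chi(x)^{\pm1}\fd\bar\fd\cO_{E'}$ are integral. Their product $(\fd\bar\fd)^2\cO_{E'}$ has $O(1)$ prime factors, counted with multiplicity, because $\cC$ is admissible. This leaves $O(1)$ possibilities for the ideal $\chi(x)\cO_{E'}$. If $x$ and $x'$ give the same ideal, then $\chi(x^{-1}x')$ is an algebraic integer of degree $O(1)$. All its conjugates are $O(1)$, since $x^{-1}x'$ is bounded. There are only $O(1)$ such algebraic integers.
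\end{proof}

\begin{proposition}\label{prop:returns}
If $\delta\le D^{-1}$, then $|\cM(\theta)|\ll\min(D^4,\,1+\theta D^{9/2})$ for all $\theta>0$.
\end{proposition}

\begin{proof}
By \eqref{eq:denominator}, $\cC$ is a union of $O(D^4)$ cosets $hK_f$. If $\gamma,\gamma'\in\cM(\theta)$ lie in the same coset, then $\gamma^{-1}\gamma'$ is one of the $O(1)$ bounded elements of $R$. Hence $|\cM(\theta)|\ll D^4$. For the second bound we may therefore assume that $D$ is large and $\theta\le D^{-1/2}$. We may also assume $\delta\le2\theta$, as otherwise $\cM(\theta)$ is empty.

For $\gamma,\gamma'\in\bG(F)\cap\cC$, the number $\det(\gamma^{-1}\gamma')$ is a unit of $\cO_E$ whose conjugates all have modulus one, so it is a root of unity in $E$. It is thus enough to count the $\gamma\in\cM(\theta)$ with a given determinant. Let $\zeta\in\BC$ be a cube root of this determinant at $v_0$, so that $|\zeta|=1$. Lemma \ref{lem:angle} applies to $g_\gamma=\zeta^{-1}g_0^{-1}\gamma g_0\in G_0$. We write $b_\gamma$ for the resulting point of $\Sigma$.

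\smallskip
\emph{Case 1: $D^{-2}\le\theta\le D^{-1/2}$.}
The main term of \eqref{eq:shape} has Lipschitz constant $O(1)$ in $b$ and $Z$, and $O(\theta)$ in $t$. To specify it to within $O(D^{-1})$, we need $O(D^2)$ values of $b$, $O((1+\theta D)^3)$ values of $Z$, and $O(1+\theta D)$ values of $t$. Since $\delta\le D^{-1}$, the $g_\gamma$ are covered by $O(D^2(1+\theta D)^4)$ balls of radius $O(D^{-1})$. By \eqref{eq:denominator} and Lemma \ref{lem:arith}(1), applied to $\gamma-\gamma'$, their mutual distances are $\gg D^{-1}$. So their number is
\[
 \ll D^2+\theta^4D^6\ll\theta D^{9/2}.
\]

\emph{Case 2: $\theta<D^{-2}$.}
Here we use only that $g_\gamma=b_\gamma+O(\theta)$. Let $\rho=c/(1+\theta D^3)$, where $c>0$ is a small constant. Cut each component of $\Sigma$ into $O(\rho^{-2})$ pieces of diameter at most $\rho$. Suppose that $b_{\gamma_0},b_{\gamma_1},b_{\gamma_2}$ lie in one piece. Then
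\[
 g_{\gamma_0}^{-1}g_{\gamma_i}=1+U_i+O(\theta)\qquad(i=1,2),
\]
where $U_i$ is diagonal and $\|U_i\|\ll\rho$. The additive commutator of these two matrices is $O(\rho\theta+\theta^2)$. Multiplying it on the left by $g_{\gamma_0}$ and conjugating by $g_0$, we find
\[
 \|\gamma_1\gamma_0^{-1}\gamma_2-\gamma_2\gamma_0^{-1}\gamma_1\|\ll cD^{-3}+D^{-4},
\]
with an implied constant independent of $c$. The matrix on the left is bounded and lies in $(\fd^2\bar\fd)^{-1}R$, and $\Nm(\fd^2\bar\fd)^{-1/2}=D^{-3}$. For $c$ small and $D$ large, it vanishes by Lemma \ref{lem:arith}(1). Thus, with $\gamma_0$ fixed, the elements $\gamma_0^{-1}\gamma$ coming from this piece commute with each other. By Lemma \ref{lem:arith}(2) there are $O(1)$ of them. The total number is
\[
 \ll\rho^{-2}\ll1+\theta^2D^6\le1+\theta D^4.\qedhere
\]
\end{proof}

\subsection{Proof of main theorem}
The only analytic input is the following estimate, proved in \S\ref{sec:balls}.

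\begin{proposition}\label{prop:balls}
For every ball $B_r\subset\HH$ of radius $r\le2$, we have $\int_{B_r}|\psi|^2\ll r$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:tube}]
The set $\sT\cap\gamma^{-1}\sT$ and its image under $\gamma$ are subsets of $\sT$ of diameter $\omega(\gamma)$. By the Cauchy-Schwarz inequality and Proposition \ref{prop:balls},
\begin{equation}\label{eq:overlap}
 I(\gamma)\ll\min(m,\omega(\gamma)).
\end{equation}

Put $N=\delta^{-1/7}$. We may assume that $N$ is large, since the theorem is trivial otherwise. Let $\cC$ be admissible with $D\le N^2$, so that $\delta\le D^{-1}$. List the elements of $\bG(F)\cap\cC$ with $\omega(\gamma)>0$ as $\gamma_1,\gamma_2,\dots$, in order of decreasing $\omega$. Proposition \ref{prop:returns} shows that there are $O(D^4)$ of them. With $\theta=\delta/\omega(\gamma_j)$, it also gives $j\ll1+\delta D^{9/2}/\omega(\gamma_j)$. Hence $\omega(\gamma_j)\ll\delta D^{9/2}/j$ for all but the first $O(1)$ indices. By \eqref{eq:overlap} and \eqref{eq:denominator},
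\begin{equation}\label{eq:coset}
 \sum_{\gamma\in\bG(F)\cap\cC}I(\gamma)\ll m+\delta D^{9/2}\log(2D)\ll m+\delta N(\log N)\vol(\cC).
\end{equation}

Let $\sP_N=\{v\in\sP:q_v\le N\}$ and $\cT=\sum_{v\in\sP_N}T_v$. Then $\cT\psi=P\psi$, where $P=|\sP_N|\asymp N/\log N$ by the prime ideal theorem for $E$. Consider $T_u*T_v^*$ for $u,v\in\sP_N$. If $u\ne v$, it is supported on one admissible double coset, with $D\le q_uq_v$. If $u=v$, the matrices in its support at $v$ and their inverses have entries in $\varpi_v^{-2}\cO_v$, so it is supported on $O(1)$ admissible double cosets, with $D\le q_v^2$. Proposition \ref{prop:amp} and \eqref{eq:coset} therefore give
\[
 P^2m^2\ll\sum_{u,v\in\sP_N}\Big(m\,\|T_u*T_v^*\|_\infty+\delta N(\log N)\,\|T_u*T_v^*\|_1\Big).
\]
By \eqref{eq:amplifier},
\[
 \|T_u*T_v^*\|_1\ll N^4,\qquad\|T_v*T_v^*\|_\infty\le\|T_v\|_2^2\ll1,\qquad
 \|T_u*T_v^*\|_\infty\ll\frac1{q_uq_v}\quad(u\ne v).
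\]
Since $(\sum_{v\in\sP_N}q_v^{-1})^2\le P\sum_vq_v^{-2}\ll P$, we obtain
\[
 P^2m^2\ll Pm+P^2\delta N^5\log N.
\]
As $\delta N^5=N^{-2}$, it follows that $m\ll P^{-1}+N^{-1}\sqrt{\log N}\ll\delta^{1/7}\log(1/\delta)$.
\end{proof}

\section{Bounds on small balls}\label{sec:balls}

\begin{proof}[Proof of Proposition \ref{prop:balls}]
In polar coordinates $(r,\xi)\in(0,\infty)\times S^3$ about the center of the ball, the metric of $\HH$ is
\[
 dr^2+4\sinh^2(r/2)\,\sigma_1+\sinh^2(r)\,\sigma_2.
\]
Here $\sigma_1$ and $\sigma_2$ are the parts of the round metric orthogonal and tangent to the Hopf circles. Let $\nabla_1,\nabla_2$ be the corresponding parts of the gradient on $S^3$. The volume element is $J(r)\,dr\,d\xi$ with $J=4\sinh^2(r/2)\sinh r$, and $\Delta=\partial_r^2+(J'/J)\partial_r+\Delta_r$, where $\Delta_r$ is the Laplacian of the sphere of radius $r$. Below, norms and inner products are those of $L^2(S^3,d\xi)$.

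The function $u(r)=J(r)^{1/2}\psi(r,\cdot)$ satisfies
\begin{equation}\label{eq:radial}
 u''+\lambda^2u=Q_ru,\qquad Q_r=-\Delta_r+W(r),\qquad
 W=\frac{(J^{1/2})''}{J^{1/2}}-1=\frac{3+\tanh^2(r/2)}{16\sinh^2(r/2)}.
\end{equation}
The operator $Q_r$ is symmetric, with
\[
 \langle Q_rf,f\rangle=\frac{\|\nabla_1f\|^2}{4\sinh^2(r/2)}+\frac{\|\nabla_2f\|^2}{\sinh^2r}+W(r)\|f\|^2.
\]
Each of the three coefficients is positive, and is still decreasing after multiplication by $r$. Indeed, the logarithmic derivative of $x/\sinh^2x$ is $1/x-2\coth x\le-1$, while that of $3+\tanh^2x$ is at most $2/3$. Writing $Q_r'=\partial_rQ_r$, we conclude that
\begin{equation}\label{eq:monotone}
 -r\langle Q_r'f,f\rangle\ge\langle Q_rf,f\rangle\ge0.
\end{equation}

Consider the energy
\[
 \cE(r)=\|u'\|^2+\lambda^2\|u\|^2-\langle Q_ru,u\rangle.
\]
It tends to $0$ with $r$, because $\psi$ is smooth and $J\sim r^3$. By \eqref{eq:radial}, $\cE'=-\langle Q_r'u,u\rangle$. So \eqref{eq:monotone} shows that $\cE$ is nondecreasing and that $(r\cE)'\ge\lambda^2\|u\|^2$. For $r\le2$, this gives
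\[
 \lambda^2\int_{B_r}|\psi|^2=\lambda^2\int_0^r\|u(s)\|^2ds\le r\cE(r)
 \le r\int_2^3\cE(s)\,ds\ll r\int_{B_3}\big(|\nabla\psi|^2+\lambda^2|\psi|^2\big).
\]
The concentric ball $B_3$ maps to $X$ with multiplicity $O(1)$, and $\int_X|\nabla\psi|^2=1+\lambda^2$. The right side is therefore $O(r\lambda^2)$.
\end{proof}

\end{document}
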